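\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[text={16cm,22cm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}\newcommand{\pot}{\mathcal P}
\newcommand{\NN}{\mathbb N}
\newcommand{\Dep}{\mathsf{dep}}\newcommand{\Exc}{\mathsf{exc}}
\newcommand{\Inc}{\mathsf{inc}}\newcommand{\Ano}{\mathsf{ano}}
\newcommand{\Tot}{\mathsf{tot}}\newcommand{\Ind}{\mathsf{ind}}
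\newcommand{\Col}{\mathsf{col}}
\newcommand{\dep}{{=}}
\newcommand{\sat}[1]{\Vert #1\Vert}
\newcommand{\yl}{\rightsquigarrow}
\newcommand{\vx}{\vec x}\newcommand{\vy}{\vec y}\newcommand{\vz}{\vec z}
\newcommand{\vp}{\vec p}\newcommand{\vq}{\vec q}
\DeclareMathOperator{\DD}{D}\DeclareMathOperator{\wn}{wn}
\DeclareMathOperator{\dom}{dom}\DeclareMathOperator{\rg}{rg}
\DeclareMathOperator{\FO}{FO}\DeclareMathOperator{\pos}{pos}

\title{Graded dimension and the definability of atoms\\ in team semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hella, Luosto and V\"a\"an\"anen used the upper dimension of families of sets to show that the dependence, exclusion, inclusion, anonymity and independence atoms form strict arity hierarchies. We strengthen their theorem to an exact criterion. Three numbers attached to each atom determine whether it is definable from any given set of such atoms, and Lindstr\"om quantifiers never change the answer.

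In particular, the $k$-ary anonymity atom is not definable from $k$-ary inclusion atoms, but it is definable from $k$-ary inclusion and exclusion atoms exactly when $k\ge2$. Defining the $(k,l,m)$-ary independence atom from the other four kinds of atoms requires arity $k+l+m$. We also give the complete criterion for infinite models. These results settle several questions of Hella, Luosto and V\"a\"an\"anen.
\end{abstract}

\section{Introduction}

In team semantics a formula defines a family of relations on each model. One way to show that a formula cannot be written in a given logic is to count how many simple subfamilies are needed to cover this family. Hella, Luosto and V\"a\"an\"anen \cite{HLV} developed this method for first-order team logics, taking the simple families to be the convex ones with a largest member. Their main result \cite[Theorem 5.9]{HLV} says that a $k$-ary dependence, exclusion, inclusion, anonymity or independence atom is not definable from atoms of smaller arity, even with Lindstr\"om quantifiers. It also separates the $k$-ary dependence atom from the other $k$-ary atoms on this list.

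The resulting \emph{upper dimension} has logarithm of order $n^k$ for each of the $k$-ary exclusion, inclusion, anonymity and independence atoms, where $n$ is the size of the model. So its growth class does not tell these atoms apart, and there are gaps between the hierarchy theorem and the known translations. Some of them are listed as open problems in \cite[Section 9]{HLV}.

We close all these gaps. To every atom we attach a profile $(g,u,w)$. Roughly, $g$ is the arity of the relations that the atom can guess, $n^u$ bits specify which tuples it requires to be present in a team, and there can be $n^w$ such tuples. Our main result (Theorem~\ref{main}) is a necessary and sufficient condition, in terms of profiles, for an atom to be definable from a set of atoms. The growth class of the upper dimension sees only $\max(g,u)$. The condition is more than a comparison of coordinates, since guessing can stand in for $u$ and, through hashing, can reduce $w$. It has exactly one exception, the unary anonymity atom.

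The closest earlier work is the following. Upper dimension comes from \cite{HLSV,LV}, and recent applications to propositional logics are in \cite{HHV}. The basic translations between atoms are due to Galliani \cite{Ga}, R\"onnholm \cite{Ro} and Wilke; they are collected in \cite[Proposition 5.7]{HLV}. Our witness number is a variant of the boundedness with which Galliani \cite{Ga2} proved an arity hierarchy for totality atoms. Testing a team by deleting one assignment is an idea used in \cite{LV}. Our lax operators are a special case of the transversal operators of L\"uck \cite{Lu}, called local Kripke-operators in \cite{HLV}. Arity hierarchies for sentences, which we do not study, are proved in \cite{DK,GHK,Ha,Ro2}.

\subsection*{An outline of the paper}

Section 2 introduces a graded version of upper dimension, and the atoms with their profiles. Section 3 estimates the dimensions of the atoms. In Section 4 we represent definitions by operators that do not increase dimension, and prove a finer estimate that separates anonymity from inclusion. Section 5 contains the translations, the main theorem and its consequences. Section 6 treats infinite models.

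\section{Basic notions}

\subsection{Families of sets}

Write $[A,B]=\{C\mid A\subseteq C\subseteq B\}$. A family is \emph{convex} if it includes $[A,B]$ whenever it contains $A$ and $B$. It is \emph{union closed} if it contains the union of each nonempty subfamily. For families on disjoint base sets we call $\cA\vee\cB=\{A\cup B\mid A\in\cA,\ B\in\cB\}$ their \emph{product}.

\begin{definition}
Let $\cA$ be a family of subsets of a finite set, and let $h\in\NN\cup\{\infty\}$.
\begin{enumerate}[(a)]
\item The \emph{witness number} $\wn(\cA)$ is the least $j$ such that every $A\in\cA$ has a subset $V$ with $|V|\le j$ and $[V,A]\subseteq\cA$.
\item $\cA$ is \emph{$h$-convex} if for all $A_0\subseteq A$ in $\cA$ there is $V\subseteq A$ with $|V|\le h$ and $[A_0\cup V,A]\subseteq\cA$.
\item The \emph{graded dimension} $\DD_h(\cA)$ is the least number of union closed $h$-convex families whose union is $\cA$.
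\end{enumerate}
\end{definition}

Thus $\DD_0$ is the upper dimension of \cite{HLV}, while $\DD_\infty$ counts arbitrary union closed families. Every $\cA$ is $\wn(\cA)$-convex. Working in each factor separately, we get
\begin{equation}\label{product}
\wn(\cA\vee\cB)\le\wn(\cA)+\wn(\cB),\qquad
\DD_{h+h'}(\cA\vee\cB)\le\DD_h(\cA)\DD_{h'}(\cB).
\end{equation}

\subsection{Families of teams}

As in \cite{HLV}, models have at least two elements and the semantics is lax. A \emph{team} $T$ is a set of assignments with a common finite domain. It satisfies a literal if all its members do, $\phi\wedge\psi$ if it satisfies both conjuncts, and $\phi\vee\psi$ if it is the union of a team satisfying $\phi$ and a team satisfying $\psi$. Let $\cK$ be an isomorphism closed class of pairs $(M,R)$ with $R\subseteq M^r$. The \emph{Lindstr\"om quantifier} $Q_\cK$ is interpreted as follows: $M\models_TQ_\cK\vy\,\psi$ if there is $F\colon T\to\pot(M^r)$ such that $(M,F(s))\in\cK$ for all $s\in T$ and the team $\{s(b/\vy)\mid s\in T,\ b\in F(s)\}$ satisfies $\psi$. The quantifiers $\exists$ and $\forall$ are the cases $F(s)\ne\emptyset$ and $F(s)=M$.

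An atom $\alpha$ is given by a family $\sat\alpha=\sat\alpha^M$ of relations on each $M$. A team satisfies $\alpha(\vx)$ if its set of values of $\vx$ belongs to $\sat\alpha$. For a relation $R$ we write $R_a=\{b\mid(a,b)\in R\}$, where $a$ and $b$ may be tuples.

\begin{definition}
The \emph{standard atoms} and their \emph{profiles} $(g,u,w)$ are the following.
\begin{center}\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lllccc}
atom & $R$ is a subset of & condition & $g$ & $u$ & $w$\\\hline
$\Dep_k$ & $M^k\times M$ & $|R_a|\le1$ for all $a$ & $k+\frac12$ & $0$ & $0$\\
$\Exc_k$ & $M^k\times M^k$ & $\dom R\cap\rg R=\emptyset$ & $k$ & $0$ & $0$\\
$\Inc_k$ & $M^k\times M^k$ & $\dom R\subseteq\rg R$ & $0$ & $k$ & $k$\\
$\Ano_k$ & $M^k\times M$ & $|R_a|\ne1$ for all $a$ & $0$ & $k$ & $k+\frac12$\\
$\Tot_{k,l}$ & $M^k\times M^l$ & $R_a\in\{\emptyset,M^l\}$ for all $a$ & $0$ & $k$ & $k+l$\\
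$\Ind_{k,l,m}$ & $M^m\times(M^k\times M^l)$ & each $R_c$ is a set $A\times B$ & $l+m$ & $k+m$ & $k+l+m$
\end{tabular}
\end{center}
Here $k\ge0$ for $\Dep$ and $\Tot$, $k\ge1$ otherwise, $l\ge1$ and $m\ge0$. By symmetry we always take $k\ge l$ in $\Ind_{k,l,m}$.

A \emph{general $k$-ary atom}, $k\ge1$, is given by any isomorphism closed class of pairs $(M,R)$ with $R\subseteq M^k$. We assign it the profile $(k,k,k)$. For a finite set $\Gamma$ of atoms, $g(\Gamma)$ and $w(\Gamma)$ are the maxima of $g$ and $w$ on $\Gamma$, and $0$ if $\Gamma$ is empty.
\end{definition}

We also use the customary notations $\dep(\vx,y)$, $\vx\mid\vy$, $\vx\subseteq\vy$ and $\vx\perp_{\vz}\vy$ for dependence, exclusion, inclusion and independence. The atom $\Ano_k$ is the anonymity atom $\vx\mathrel\Upsilon y$, and $\Dep_0$ is the constancy atom. The \emph{relative totality atoms} $\Tot_{k,l}$ are not considered in \cite{HLV}, but they are needed to analyse independence. On nonempty teams, $\Tot_{0,l}$ is the totality atom of \cite{Ga2}.

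\begin{definition}\label{definable}
Let $\vx$ be a tuple of distinct variables. A formula $\phi(\vx)$ of the empty vocabulary \emph{defines} $\alpha$ on $M$ if $\phi$ and $\alpha(\vx)$ are satisfied in $M$ by the same teams, among all teams whose domain contains $\vx$. We write $\alpha\preceq\Gamma$ if some formula of $\FO(\Gamma)$, first-order logic with the atoms of $\Gamma$, defines $\alpha$ on all models.
\end{definition}

This is the notion of definability of \cite{Ga2}. Definitions can be substituted for atoms, also under Lindstr\"om quantifiers, so $\preceq$ is transitive. We use two standard facts \cite{Va,Ga}. A team satisfies a first-order formula if and only if all its members do. Formulas of $\FO(\Gamma)$ are \emph{local}, that is, their truth depends only on the values of their free variables. The symbols $\to$ and $\leftrightarrow$ occur only as abbreviations inside first-order formulas.

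\section{Dimension calculations}

For $j\in\NN$ put $\lambda_j(n)=n^j$ and $\lambda_{j+1/2}(n)=n^j\log n$. Then $\lambda_g=o(\lambda_{g'})$ whenever $g<g'$. Part (c) of the next lemma is essentially from \cite{HLV}.

\begin{lemma}\label{bounds}
Let $\beta$ be a general atom or a standard atom other than an independence atom. Let its profile be $(g,u,w)$, and let $|M|=n$.
\begin{enumerate}[(a)]
\item $\wn(\sat\beta)=O(n^{\lfloor w\rfloor})$.
\item $\DD_\infty(\sat\beta)\le2^{O(\lambda_g(n))}$. For dependence and exclusion atoms, $\DD_\infty(\sat\beta)=2^{\Theta(\lambda_g(n))}$.
\item $\DD_0(\sat\beta)\le2^{O(\lambda_{\max(g,u)}(n))}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The families $\sat{\Dep_k}$ and $\sat{\Exc_k}$ are downward closed, so their witness number is $0$. They are covered by the power sets of their maximal members, of which there are $n^{n^k}$ and $2^{n^k}-2$, respectively. No union closed subfamily contains two maximal members.

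The inclusion, anonymity and totality families are union closed. As witnesses for $R$ take, respectively, one pair for each element of $\rg R$, two pairs for each element of $\dom R$, and all of $R$. Fixing $\rg R$ in the first case and $\dom R$ in the others splits the family into at most $2^{n^u}$ convex union closed parts.

For a general atom, take $R$ as its own witness set and cover the family by singletons.
\end{proof}

\begin{example}\label{blocks}
Let $|M|=n$. For an inclusion, anonymity or totality atom $\alpha$ we define pairwise disjoint \emph{blocks}. For $\Tot_{k,l}$ they are the sets $\{a\}\times M^l$, $a\in M^k$. For $\Ano_k$ they are the sets $\{a\}\times\{y,y'\}$, where $y\ne y'$ are fixed. For $\Inc_k$ choose $\lfloor n^k/2\rfloor$ disjoint two-element sets $\{a,a'\}\subseteq M^k$ and take the sets $\{(a,a'),(a',a)\}$.

There are $N=\Theta(n^{u(\alpha)})$ blocks, all of the same size $b$, and $bN=\Theta(n^{\lfloor w(\alpha)\rfloor})$. Every union of blocks satisfies $\alpha$, and ceases to do so when any one tuple is deleted. In particular, $\wn(\sat\alpha)\ge bN$.
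\end{example}

The set $Z_0$ in the next lemma, and in Proposition~\ref{tree}, will be empty until Section 6.

\begin{lemma}\label{blocklemma}
Let $Z_0,\dots,Z_N$ be pairwise disjoint finite sets with $|Z_i|\ge b$ for $i\ge1$. For $A\subseteq\{1,\dots,N\}$ put $T_A=Z_0\cup\bigcup_{i\in A}Z_i$. Let $\cU$ be union closed and $h$-convex, where $h<bN/20$. Suppose that $\cU$ contains no set $T_A\smallsetminus\{s\}$ with $s\in T_A\smallsetminus Z_0$. Then $T_A\in\cU$ for at most $2^{N/2}$ sets $A$.
\end{lemma}

\begin{proof}
A Hamming ball of radius $N/10$ has at most $2^{N/2}$ points, since the binary entropy of $1/10$ is less than $1/2$. So if the claim fails, there are $T_A,T_B\in\cU$ with $|B\smallsetminus A|>N/20$. Apply $h$-convexity to $T_A\subseteq T_{A\cup B}\in\cU$. The resulting set $V$ misses some $s\in T_{A\cup B}\smallsetminus T_A$. Then $T_{A\cup B}\smallsetminus\{s\}\in\cU$, a contradiction.
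\end{proof}

\section{Operators}

\subsection{Lax operators}

\begin{definition}
Let $X$ and $\Omega$ be sets. For each $s\in X$ let $\mathcal O(s)\subseteq\pot(\Omega)$ be a union closed, possibly empty, family of \emph{options}. For $T\subseteq X$ write $T\yl R$ if $R=\bigcup_{s\in T}o_s$ for some choice of options $o_s\in\mathcal O(s)$. The associated \emph{lax operator} is
\[
\Delta(\cC)=\{T\subseteq X\mid T\yl R\text{ for some }R\in\cC\}.
\]
\end{definition}

Clearly $\Delta(\bigcup_j\cC_j)=\bigcup_j\Delta(\cC_j)$. Since options are closed under unions,
\begin{equation}\label{unions}
T_j\yl R_j\text{ for all }j\quad\text{implies}\quad\bigcup_jT_j\yl\bigcup_jR_j .
\end{equation}
Hence $\Delta$ maps union closed families to union closed families.

\begin{lemma}\label{preserve}
If $X$ and $\Omega$ are finite, then $\wn(\Delta(\cC))\le\wn(\cC)$ and $\DD_h(\Delta(\cC))\le\DD_h(\cC)$.
\end{lemma}

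\begin{proof}
Let $T\yl R\in\cC$ by the options $o_s$, and let $[V,R]\subseteq\cC$ with $V\subseteq R$. Choose $W\subseteq T$ with $|W|\le|V|$ and $V\subseteq\bigcup_{s\in W}o_s$. For $T'\in[W,T]$ we have $T'\yl\bigcup_{s\in T'}o_s\in[V,R]$. This proves the first claim.

For the second, it suffices to show that $\Delta(\cC)$ is $h$-convex if $\cC$ is union closed and $h$-convex. Let $T_0\subseteq T$, $T_0\yl R_0\in\cC$ and $T\yl R\in\cC$. By \eqref{unions} we may assume $R_0\subseteq R$. Take $V$ for the pair $R_0\subseteq R$, and choose $o_s$ and $W$ as before. For $T'\in[T_0\cup W,T]$, \eqref{unions} gives $T'\yl R_0\cup\bigcup_{s\in T'}o_s\in[R_0\cup V,R]\subseteq\cC$.
\end{proof}

\subsection{Definitions as lax operators}

Let $\phi$ be a formula, possibly with Lindstr\"om quantifiers, and let $\beta_1,\dots,\beta_t$ be its occurrences of atoms other than literals. If $\beta_i$ has $r_i$ argument places, let $\Omega_i$ be a copy of $M^{r_i}$. Let $\Omega$ be the disjoint union of the $\Omega_i$, and put
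\[
\cC_\phi=\sat{\beta_1}\vee\dots\vee\sat{\beta_t}\subseteq\pot(\Omega).
\]

\begin{proposition}\label{represent}
If $\phi$ defines $\alpha$ on a finite or infinite model $M$, then $\sat\alpha=\Delta(\cC_\phi)$ for a lax operator $\Delta$. Its options satisfy $\mathcal O(\pi s)=\{\pi o\mid o\in\mathcal O(s)\}$ for every permutation $\pi$ of $M$.
\end{proposition}

\begin{proof}
A \emph{run} on $T$ assigns a team to each occurrence of a subformula, with $T$ assigned to $\phi$, so that the semantic clauses for the connectives, quantifiers and literals are respected. Nothing is required at the $\beta_i$. The \emph{output} of the run is the subset of $\Omega$ whose $i$th part is the set of values of the arguments of $\beta_i$ in its team. Thus $T$ satisfies $\phi$ if and only if some run on $T$ has its output in $\cC_\phi$.

Let $\vx$ have length $r$. For $s\in M^r$, let $\mathcal O(s)$ consist of the unions of nonempty sets of outputs of runs on $\{s\}$. The claim about permutations is clear. Every option is a union of at most $|\Omega|+1$ outputs.

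Given $T\subseteq M^r$, take a long enough tuple $\vz$ of variables not occurring in $\phi$. Form $T^*$ by extending each $s\in T$ to $\vz$ in $|\Omega|+1$ ways, in such a way that no two members of $T^*$ agree on $\vz$. Assignments arising in a run from different members of $T^*$ remain different on $\vz$. Therefore a run on $T^*$ is the same as an independent choice of a run on each singleton of $T^*$, and its output is the union of their outputs. So the outputs of runs on $T^*$ are exactly the sets $R$ with $T\yl R$. Finally, $T\in\sat\alpha$ if and only if $T^*$ satisfies $\alpha(\vx)$, that is, if and only if $T^*$ satisfies $\phi$.
\end{proof}

\subsection{Anonymity and inclusion}

The atoms $\Inc_k$ and $\Ano_k$ obey the same bounds in Lemma~\ref{bounds}, so we need more to separate them. The idea is to follow the set of values supplied to the inclusion atoms while a team shrinks. Emptying one set $R_a$ must remove many of these values, and there are only $O(n^k)$ of them in all.

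In the next proposition $\Delta$ is a lax operator with $X$ and $\Omega=\Omega_L\sqcup\Omega_H$ finite. We are given a nonempty convex union closed family $\cD\subseteq\pot(\Omega_L)$ and maps $\delta,\rho\colon\Omega_H\to E$. For $R\subseteq\Omega$ we abbreviate $\rho[R\cap\Omega_H]$ to $\rho[R]$, and similarly for $\delta$. Put
\[
\cI=\{R\subseteq\Omega_H\mid\delta[R]\subseteq\rho[R]\},\qquad\cU=\Delta(\cD\vee\cI).
\]

\begin{proposition}\label{tree}
Let $d\ge1$ be an integer, $q=2^{d2^d}+1$ and $p=1/(q(q-1))$. Let $Z_0$ and $I\times Y$ be disjoint subsets of $X$, where $|I|=N$, $|Y|=q$ and $|E|\le dN/4$. Suppose that no member of $\cU$ included in $Z_0\cup(I\times Y)$ meets a column $\{a\}\times Y$ in exactly one point.

Choose $T\subseteq I\times Y$ at random, with the $T_a$ independent, so that $T_a$ is empty with probability $1/2$ and equals each two-element subset of $Y$ with probability $p$. Then
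\[
\Pr[Z_0\cup T\in\cU]\le(1-p)^{N/4}.
\]
\end{proposition}

\begin{proof}
The families $\cD\vee\cI$ and $\cU$ are union closed. By \eqref{unions}, for $U\in\cU$ there is a largest $R(U)\in\cD\vee\cI$ with $U\yl R(U)$, and it is monotone in $U$. Hence so is $S(U)=\rho[R(U)]$. For $S\subseteq E$ put
\[
A(S)=\bigcup\cD\ \cup\ \{\omega\in\Omega_H\mid\delta(\omega)\in S,\ \rho(\omega)\in S\}.
\]
Let $o_S(s)$ be the union of the options of $s$ that are included in $A(S)$, and put
\[
W(S,e)=\{s\in X\mid e\in\rho[o_S(s)]\}.
\]

\emph{Claim 1. Let $U_0\subseteq U$ be in $\cU$, and let $S=S(U)$. Then $U$ meets $W(S,e)$ for every $e\in S$. If $U'\in[U_0,U]$ meets $W(S,e)$ for every $e\in S\smallsetminus S(U_0)$, then $U'\in\cU$.}

We have $R(U_0)\subseteq R(U)\subseteq A(S)$. So $o_S(s)$ is an option of $s$ for each $s\in U$, and it includes the options of $s$ used for $R(U)$ and $R(U_0)$. The first assertion follows. Moreover, $U'\yl R'=\bigcup_{s\in U'}o_S(s)$, and $R(U_0)\subseteq R'\subseteq A(S)$. The convexity of $\cD$ gives $R'\cap\Omega_L\in\cD$, and the assumption on $U'$ gives $\delta[R']\subseteq S\subseteq\rho[R']$. This proves Claim 1.

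Order $I$. A \emph{prefix} $\tau$ is a sequence of possible values for the first $|\tau|$ sets $T_a$. Call $\tau$ \emph{live} if $Z_0\cup T\in\cU$ for some possible $T$ extending $\tau$, and in that case let $U_\tau\in\cU$ be the union of all these sets $Z_0\cup T$.

\emph{Claim 2. If $|\tau|<N$ and all one-step extensions $\tau Z$ are live, then $|S(U_\tau)|-|S(U_{\tau\emptyset})|>d$.}

Suppose not. Let $a$ be the next element of $I$, and put $U_0=U_{\tau\emptyset}$. There are at most $d2^d$ pairs $(S,e)$ with $S\in[S(U_0),S(U_\tau)]$ and $e\in S\smallsetminus S(U_0)$. By the choice of $q$, there are distinct $y,y'\in Y$ such that none of the corresponding sets $W(S,e)$ separates $(a,y)$ from $(a,y')$. Let $U=U_0\cup U_{\tau\{y,y'\}}\in\cU$. Then $U_0\subseteq U\subseteq U_\tau$, and Claim 1 shows that $U\smallsetminus\{(a,y')\}\in\cU$. This set meets the column of $a$ in exactly one point, a contradiction.

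We now show, by downward induction on $|\tau|$, that every live $\tau$ satisfies
\[
\Pr[Z_0\cup T\in\cU\mid\tau]\le(1-p)^{N-|\tau|}(1-2p)^{-|S(U_\tau)|/d}.
\]
This is trivial for $|\tau|=N$. Otherwise write the right side as $(1-p)B$. By induction and the monotonicity of $S$, the conditional probability given any $\tau Z$ is at most $B$. If some $\tau Z$ is not live, the bound follows because $Z$ has probability at least $p$. If all are live, Claim 2 improves the bound for $\tau\emptyset$ to $(1-2p)B$, and $\frac12(1-2p)B+\frac12B=(1-p)B$.

For the empty prefix we obtain the bound $(1-p)^N(1-2p)^{-N/4}$. As $p\le1/3$, we have $1-2p\ge(1-p)^3$, and the proposition follows.
\end{proof}

\section{Applications}

\subsection{Translations}

Let $\Gamma$ be a finite set of standard atoms. Call a finite vocabulary \emph{admissible} if its relation symbols have arities between $1$ and $g(\Gamma)$ and its function symbols have arities at most $g(\Gamma)-\frac12$. Constants are function symbols of arity $0$. The first lemma is a version for formulas of the translations of existential second-order logic in \cite{DK,Ro2}.

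\begin{lemma}\label{guess}
Let $\theta$ be a first-order formula of an admissible vocabulary. There is a formula of $\FO(\Gamma)$, of the empty vocabulary, that holds of $T$ if and only if under some interpretation of the symbols all $s\in T$ satisfy $\theta$.
\end{lemma}

\begin{proof}
Put $g=g(\Gamma)$. For $1\le j\le g$ we first construct a formula $\Col_j(\vp,v,v')$ saying that the truth value of $v=v'$ is a function of the $j$-tuple $\vp$. Since variables may be repeated, it suffices to treat $j=\lfloor g\rfloor$. Take $\beta\in\Gamma$ with $g(\beta)=g$. If $\beta=\Dep_j$, use
\[
\exists c\,\exists c'\,\bigl(\dep(\vp,c)\wedge\dep(\vp,c')\wedge(v=v'\leftrightarrow c=c')\bigr).
\]
If $\beta=\Ind_{k,l,m}$, write $\vp=\vz\vy$ with $\vz$ of length $m$ and $\vy$ of length $l$. By repeating variables we obtain $\Ind_{l,l,m}$, and $\dep(\vz,c)$ in the form $c\perp_{\vz}c$. Use
\begin{align*}
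\exists c_1c_2c_3c_4\Bigl(\bigwedge_i\dep(\vz,c_i)\wedge\Bigl[&\bigl(c_1=c_2\wedge(v=v'\leftrightarrow c_3=c_4)\bigr)\vee{}\\
&\bigl(c_1\ne c_2\wedge\exists\vec a\vec b\,(\vec a\perp_{\vz}\vec b\wedge\vec a\ne\vec b\wedge\xi)\bigr)\Bigr]\Bigr),
\end{align*}
where $\xi$ is $(v=v'\to\vec a=\vy)\wedge(v\ne v'\to\vec b=\vy)$. To check this, fix a value of $\vz$, and let $A$ and $B$ be the sets of values of $\vy$ that occur with $v=v'$ and with $v\ne v'$. The first disjunct can be used exactly when $A$ or $B$ is empty. The second forces $A\cap B=\emptyset$. If $A$ and $B$ are nonempty and disjoint, the second is satisfied by letting $\vec a\vec b$ range over $A\times B$.

If $\beta=\Exc_j$, use the same formula with $\vz$ empty and with $\vec a\mid\vec b$ in place of $\vec a\perp_{\vz}\vec b\wedge\vec a\ne\vec b$. Constancy is available as $\forall c'(c'=c\vee c'\mid c)$.

Next, $\Dep_j\preceq\Gamma$ whenever $j\le g-\frac12$. Indeed, either $g=j+\frac12$ and $\Dep_j\in\Gamma$, or $j+1\le g$ and $\dep(\vx,y)$ is equivalent to $\forall z\,\Col_{j+1}(\vx z,z,y)$.

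Now put $\theta$ in prenex form, with only variables as arguments of relation and function symbols. It suffices to treat the quantifier-free part, since the quantifier prefix can then be put in front of the result. Replace each occurrence $R\vec r_i$ by $v_i=v_i'$ and each occurrence $f\vec r_i$ by $v_i$, using new variables for each occurrence. For each $R$ and each $f$, respectively, add the conjunct
\begin{gather*}
\forall\vp\,\exists v\,\exists v'\Bigl(\Col(\vp,v,v')\wedge\bigwedge_i\bigl(\vp=\vec r_i\to(v=v'\leftrightarrow v_i=v_i')\bigr)\Bigr),\\
\forall\vp\,\exists v\Bigl(\dep(\vp,v)\wedge\bigwedge_i(\vp=\vec r_i\to v=v_i)\Bigr),
\end{gather*}
where $i$ runs over the occurrences of that symbol. These conjuncts say that the new variables agree with a single interpretation of the symbol. Finally, quantify the new variables existentially.
\end{proof}

For a first-order formula $\chi(\vx,\vp)$, the \emph{image} $\chi[T]$ is the set of tuples $a$ such that $\chi(s,a)$ holds for some $s\in T$.

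\begin{lemma}\label{image}
Let $\theta(\vx)$ and finitely many $\chi_i(\vx,\vp_i)$ be first-order formulas of an admissible vocabulary. The following properties of $T$ are expressible in $\FO(\Gamma)$.
\begin{enumerate}[(a)]
\item Given atoms $\beta_i\preceq\Gamma$: under some interpretation, all $s\in T$ satisfy $\theta\wedge\bigwedge_i\exists\vp_i\chi_i$, and $\chi_i[T]\in\sat{\beta_i}$ for all $i$.
\item Given that $g(\Gamma)\ge1$, $\Tot_{0,j}\preceq\Gamma$ and each $\vp_i$ has length $j$: either $T=\emptyset$, or under some interpretation all $s\in T$ satisfy $\theta$ and $\chi_i[T]=M^j$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\psi$ be the formula given by Lemma~\ref{guess} for
\[
\theta\wedge\bigwedge_i\bigl(\chi_i(\vx,\vp_i)\wedge(\chi_i(\vx,\vq_i)\to\vp_i=\vq_i)\bigr).
\]
Take $\forall\vq_1\vq_2\dots\exists\vp_1\vp_2\dots(\psi\wedge\bigwedge_i\beta_i(\vp_i))$. Here $\psi$ forces the set of values of $\vp_i$ to be exactly $\chi_i[T]$.

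(b) Add two constants $c,c'$, and add $c\ne c'$ to $\theta$. Let $p$ be the first variable of $\vp_i$. Apply (a), with the atom $\Tot_{0,j}$, to the formulas $\chi_i\vee p=c$ and $\chi_i\vee p=c'$. For nonempty $T$, both images equal $M^j$ if and only if $\chi_i[T]=M^j$.
\end{proof}

\begin{proposition}\label{translations}\leavevmode
\begin{enumerate}[(a)]
\item If $\alpha$ is a dependence or exclusion atom and $g(\alpha)\le g(\Gamma)$, then $\alpha\preceq\Gamma$.
\item If $\alpha$ and $\beta$ are inclusion, anonymity or totality atoms with $u(\alpha)\le u(\beta)$ and $w(\alpha)\le w(\beta)$, then $\alpha\preceq\beta$.
\item $\Ind_{k,l,m}$ defines, and is definable from, the pair $\{\Exc_{l+m},\Tot_{k+m,l}\}$.
\item Let $1\le k\le g(\Gamma)$ and $\Tot_{0,k+l}\preceq\Gamma$. Then $\Tot_{k,l}\preceq\Gamma$ if $l\ge1$, and $\Inc_k\preceq\Gamma$ if $l=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
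(a) Apply Lemma~\ref{guess} to $f\vx=y$ or to $R\vx\wedge\neg R\vy$.

(b) A relation $R$ satisfies $\Inc_k$ if and only if $\{(a,a_1)\mid a\in\dom R\}\cup(\rg R\times M)$ satisfies $\Ano_k$, where $a_1$ is the first coordinate of $a$. It satisfies $\Ano_k$ if and only if $\{(a,b')\mid(a,b)\in R,\ b'\ne b\}$ satisfies $\Tot_{k,1}$. So Lemma~\ref{image}(a) gives $\Inc_k\preceq\Ano_k\preceq\Tot_{k,1}$. The formula $\forall\vz(\vx\vz\subseteq\vx\vy)$ gives $\Tot_{k,l}\preceq\Inc_{k+l}$, and repeating a variable gives $\Inc_k\preceq\Inc_{k+1}$. Moreover,
\begin{gather*}
\Tot_{k,l}(\vx;\vy)\equiv\forall z\,\Tot_{k+1,l}(\vx z;\vy)\equiv\forall z\,\Tot_{k,l+1}(\vx;\vy z),\\
\Tot_{k,l+1}(\vx;z\vy)\equiv\Tot_{k,1}(\vx;z)\wedge\Tot_{k+1,l}(\vx z;\vy).
\end{gather*}
Hence $\Tot_{k',l'}\preceq\Tot_{k,l}$ whenever $k'\le k$ and $k'+l'\le k+l$. These translations prove the claim when $\beta$ is a totality atom. If $\beta$ is $\Inc_k$ or $\Ano_k$ and $\alpha\ne\beta$, then $w(\alpha)\le k$, and they give $\alpha\preceq\Inc_k\preceq\beta$.

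(c) The independence atom defines $\Exc_{l+m}$ by (a). Further,
\[
\Tot_{k+m,l}(\vz\vx;\vy)\equiv\vx\perp_{\vz}\vy\wedge\Tot_{m,l}(\vz;\vy).
\]
The last conjunct holds if and only if, for some distinct $k$-tuples $c,c'$ of constants, the relation
\[
\{(s(\vz),c,s(\vy))\mid s\in T\}\cup\{(s(\vz),c',b)\mid s\in T,\ b\in M^l\}
\]
satisfies $\Ind_{k,l,m}$. So Lemma~\ref{image}(a) applies.

Conversely, $\vx\perp_{\vz}\vy$ holds if and only if there is $B\subseteq M^{m+l}$ such that all $s\in T$ satisfy $B\vz\vy$ and the relation
\[
\{(s(\vz\vx),b)\mid s\in T,\text{ and }b=s(\vy)\text{ or }(s(\vz),b)\notin B\}
\]
satisfies $\Tot_{k+m,l}$. Indeed, these conditions say that the values of $\vx\vy$ occurring with a value $c$ of $\vz$ form a set $A\times B_c$. Apply Lemma~\ref{image}(a) again.

(d) Apply Lemma~\ref{image}(b) with $\theta=D\vx$. For totality take $\chi=(D\vp\to\vp\vq=\vx\vy)$, and for inclusion take $\chi=(D\vp\to\vp=\vy)$.
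\end{proof}

The last translation concerns anonymity. The obvious way to check $\Ano_k$ is to guess a $k$-ary function, which takes $n^k\log n$ bits. We show that $O(n^k)$ bits suffice and can be decoded in first-order logic. The counting behind this is known from communication complexity, where many instances of inequality can be certified at constant cost per instance; see \cite{KKN}.

\begin{lemma}\label{hash}
For $k\ge2$ there is a first-order formula $H(\vx,y)$, with relation symbols of arity at most $k$, that has the following property. For every $M$ and all $f,f'\colon M^k\to M$ that differ everywhere, the symbols can be interpreted so that for each $a\in M^k$ exactly one of $H(a,f(a))$ and $H(a,f'(a))$ holds.
\end{lemma}

\begin{proof}
Let $|M|=n$ be finite, and put $L=\lfloor\frac13\log_2n\rfloor$. There is $n_0$ such that for $n\ge n_0$ we have $L\ge1$, $L^2\le n$, $(L+1)4^L\le n$ and $2^{L-1}>2(L+1)\ln n$. Assume first that $n\ge n_0$.

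An \emph{index} is a pair $i=(I_1,I_2)$ of subsets of $\{0,\dots,L-1\}$. For each index $i$ and each $j\in\{0,\dots,L\}$, choose $h_{i,j}\colon M\to\{0,1\}$ independently and uniformly at random. Fix a sequence $(b_j,b_j')_{j\le L}$ with $b_j\ne b_j'$ for all $j$. The probability that no $i$ satisfies $h_{i,j}(b_j)\ne h_{i,j}(b'_j)$ for all $j$ is
\[
(1-2^{-L-1})^{4^L}\le\exp(-2^{L-1})<n^{-2(L+1)}.
\]
So we can fix the $h_{i,j}$ in such a way that every such sequence has a suitable index.

Partition $M$ into parts of size $L$ or $L+1$. Number each part from $0$, and let $\pos(z)$ be the number of $z$. For each $a\in M^{k-1}$ and each part $Z$, choose an index $i(a,Z)$ such that $h_{i(a,Z),\pos(z)}$ separates $f(a,z)$ from $f'(a,z)$ for all $z\in Z$. Choose distinct elements $e_{i,j}\in M$, and define the following relations, where $\nu=1,2$:
\begin{align*}
B&=\{(z,z')\mid z\text{ and }z'\text{ lie in the same part}\},\\
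P&=\{(e_{i,j},z)\mid\pos(z)=j\},\\
E&=\{(e_{i,j},y)\mid h_{i,j}(y)=1\},\\
C_\nu&=\{(e_{i,j},z)\mid i=(I_1,I_2),\ \pos(z)\in I_\nu\},\\
S_\nu&=\{(a,z)\mid z\in Z,\ i(a,Z)=(I_1,I_2),\ \pos(z)\in I_\nu\}.
\end{align*}
Let $H_1(\vx,y)$ be
\[
\exists e\Bigl(P(e,x_k)\wedge E(e,y)\wedge\forall z\Bigl(B(z,x_k)\to\bigwedge_{\nu}\bigl(S_\nu(x_1,\dots,x_{k-1},z)\leftrightarrow C_\nu(e,z)\bigr)\Bigr)\Bigr).
\]
Suppose $\vx$ has the value $(a,z)$ with $z\in Z$. The first and last conjuncts hold exactly for $e=e_{i(a,Z),\pos(z)}$. So $H_1$ says that $h_{i(a,Z),\pos(z)}(y)=1$, as required.

If $n<n_0$, the formula $H_2=\bigvee_{j<n_0}(U_j(y)\wedge V_j(\vx))$ can define the graph of $f$. If $M$ is infinite, so can $H_3=\exists e(P_0(e,y)\wedge\bigwedge_{i=1}^kP_i(e,x_i))$: take an injection $\iota\colon M^k\to M$, and let $P_0$ and $P_i$ consist of the pairs $(\iota(a),f(a))$ and $(\iota(a),a_i)$. Put $H=H_1\vee H_2\vee H_3$, and interpret the symbols of the two unused disjuncts as empty.
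\end{proof}

\begin{proposition}\label{anon}
If $\Tot_{0,k}\preceq\Gamma$ and $g(\Gamma)\ge\max(k,\frac32)$, then $\Ano_k\preceq\Gamma$.
\end{proposition}

\begin{proof}
Take $H$ from Lemma~\ref{hash} if $k\ge2$, and let $H$ be $f(x)=y$ if $k=1$. Apply Lemma~\ref{image}(b) with $\theta=D\vx$ and the two formulas
\[
D\vp\to(\vp=\vx\wedge H(\vx,y)),\qquad D\vp\to(\vp=\vx\wedge\neg H(\vx,y)).
\]
If the resulting property holds, then every value of $\vx$ occurs with a value of $y$ satisfying $H$ and with one satisfying $\neg H$. These are different, whatever the interpretation. Conversely, if $T$ satisfies $\Ano_k$, let $D$ be the set of values of $\vx$. Choose everywhere different $f,f'$ whose graphs over $D$ lie in $T$, and interpret $H$ so that it separates them.
\end{proof}

\subsection{The hierarchy theorem}

\begin{theorem}\label{main}
Let $\alpha$ be a standard atom and $\Gamma$ a finite set of standard atoms. Then $\alpha\preceq\Gamma$ if and only if the following three conditions hold.
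\begin{enumerate}[(i)]
\item $g(\alpha)\le g(\Gamma)$.
\item At least one of the following holds:
\begin{enumerate}[(A)]
\item $u(\alpha)\le u(\beta)$ and $w(\alpha)\le w(\beta)$ for some $\beta\in\Gamma$;
\item $u(\alpha)\le g(\Gamma)$ and $\lfloor w(\alpha)\rfloor\le w(\Gamma)$.
\end{enumerate}
\item It is not the case that $\alpha=\Ano_1$ and $g(\Gamma)=w(\Gamma)=1$.
\end{enumerate}
If one of the conditions fails, then no formula built with the atoms of $\Gamma$ and arbitrary Lindstr\"om quantifiers defines $\alpha$ on all finite models. This last statement remains true if $\Gamma$ also contains general atoms.
\end{theorem}

\begin{proof}
By Proposition~\ref{translations}(c), each independence atom in $\Gamma$ can be replaced by an exclusion atom and a totality atom, without affecting definability or the conditions. Likewise, an independence atom $\alpha$ is definable, or meets the conditions, exactly when both of its two parts do. So we assume that no independence atoms occur.

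\emph{Sufficiency.} Dependence and exclusion atoms are covered by Proposition~\ref{translations}(a). Let $\alpha$ be an inclusion, anonymity or totality atom. If (A) holds, use Proposition~\ref{translations}(b). If (B) holds, the same result gives $\Tot_{0,\lfloor w(\alpha)\rfloor}\preceq\Gamma$, which is the claim if $u(\alpha)=0$. Otherwise Propositions~\ref{translations}(d) and \ref{anon} give $\alpha\preceq\Gamma$, unless $\alpha=\Ano_1$ and $g(\Gamma)=1$. In that case $w(\Gamma)>1$ by (iii). Then either $\Ano_1\in\Gamma$, or $w(\Gamma)\ge2$ and $\Ano_1\preceq\Tot_{1,1}\preceq\Gamma$ by Proposition~\ref{translations}(b) and (d).

\emph{Necessity.} Now $\Gamma$ may contain general atoms. Suppose that $\phi$ defines $\alpha$ on all finite models. Let $|M|=n$ be large, and write $\sat\alpha=\Delta(\cC_\phi)$ as in Proposition~\ref{represent}. If a condition fails, one of the following four cases occurs.

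\emph{Case 1: $g(\alpha)>g(\Gamma)$.} Then $\alpha$ is a dependence or exclusion atom. By Lemma~\ref{preserve}, \eqref{product} and Lemma~\ref{bounds}(b), we have $\DD_\infty(\sat\alpha)\le2^{O(\lambda_{g(\Gamma)}(n))}$. This contradicts the lower bound in Lemma~\ref{bounds}(b).

\emph{Case 2: $\lfloor w(\alpha)\rfloor>w(\Gamma)$.} In the same way, $\wn(\sat\alpha)=O(n^{\lfloor w(\Gamma)\rfloor})$. This contradicts Example~\ref{blocks}.

\emph{Case 3: $u(\alpha)>g(\Gamma)$ and (A) fails.} Put $u=u(\alpha)\ge1$. Call an occurrence $\beta_i$ \emph{low} if $u(\beta_i)<u$, and \emph{high} otherwise. By Lemma~\ref{bounds}(c), the product of the low factors of $\cC_\phi$ is a union of $2^{o(n^u)}$ convex union closed families $\cD$. A high $\beta_i$ has $g(\beta_i)<u\le u(\beta_i)$, so it is an inclusion, anonymity or totality atom. It has $w(\beta_i)<w(\alpha)$, because (A) fails. Let $\cI$ be the product of the high factors, which is union closed. Then $\sat\alpha$ is the union of the $2^{o(n^u)}$ families $\cU=\Delta(\cD\vee\cI)$.

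Suppose that $\alpha$ is an inclusion or totality atom. Then $w(\alpha)$ is an integer, so $h=\wn(\cI)=O(n^{w(\alpha)-1})$. By \eqref{product} and Lemma~\ref{preserve}, each $\cU$ is union closed and $h$-convex. For the blocks of Example~\ref{blocks} we have $h<bN/20$. By Lemma~\ref{blocklemma}, each $\cU$ contains at most $2^{N/2}$ of the $2^N$ unions of blocks. As $N=\Theta(n^u)$, the families $\cU$ cannot cover them all.

Suppose that $\alpha=\Ano_k$. A high atom has $k\le u(\beta_i)\le w(\beta_i)\le k$, so it is $\Inc_k$. Therefore $\cI$ has the form required in Proposition~\ref{tree}: the set $E$ has one copy of $M^k$ for each high occurrence, and $\delta,\rho$ are the two projections. Apply that proposition with $I=M^k$, $d=4t+4$ and any $Y\subseteq M$ of size $q$. The random team always satisfies $\Ano_k$, so $1\le2^{o(N)}(1-p)^{N/4}$, where $N=n^k$. This is false for large $n$, since $p$ depends only on $\phi$.

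\emph{Case 4: $\alpha=\Ano_1$ and $g(\Gamma)=w(\Gamma)=1$.} The atoms of $\Gamma$ are among $\Dep_0$, $\Exc_1$, $\Inc_1$, $\Tot_{0,1}$ and general unary atoms. So whether $R\in\cC_\phi$ depends only on the unary projections of the parts $R\cap\Omega_i$, and there are at most $2t$ such projections.

Choose $Y\subseteq M$ of size $4^t+1$. Choose a team $T\subseteq(M\smallsetminus Y)\times Y$ in which every nonempty $T_a$ has two elements, and every two-element subset of $Y$ equals $T_a$ for more than $4^t$ elements $a$. Then $T\yl R\in\cC_\phi$, say by the options $o_s$. Call two elements of $M$ equivalent if they lie in the same projections of $R$. There are at most $4^t$ classes. So we find equivalent $y\ne y'$ in $Y$, and then equivalent $a\ne a'$ with $T_a=T_{a'}=\{y,y'\}$.

Let $s=(a,y')$, and let $\pi$ and $\pi'$ be the transpositions $(y\,y')$ and $(a\,a')$. Then $\pi s$ and $\pi's$ belong to $T\smallsetminus\{s\}$, and they have the options $\pi o_s$ and $\pi'o_s$. Hence
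\[
T\smallsetminus\{s\}\ \yl\ R'=\pi o_s\cup\pi'o_s\cup\bigcup_{s'\in T\smallsetminus\{s\}}o_{s'}.
\]
Both transpositions preserve the projections of $R$, and each element of $M$ is fixed by one of them. Thus $R'$ has the same projections as $R$, and $T\smallsetminus\{s\}$ satisfies $\Ano_1$. But it has only the value $y$ above $a$, a contradiction.
\end{proof}

The hierarchy theorem of \cite{HLV} is the special case in which $\max(g,u)$ is larger for $\alpha$ than for every atom of $\Gamma$. Since a formula contains only finitely many atoms, Theorem~\ref{main} also covers infinite sets of atoms. It therefore determines all inclusions, for formulas, between logics generated by standard atoms. We record some instances.

\begin{corollary}\label{instances}
The following hold both with and without Lindstr\"om quantifiers.
\begin{enumerate}[(a)]
\item $\Dep_k$ is not definable from exclusion atoms of arity at most $k$, the atoms $\Ind_{k',l,m}$ with $l+m\le k$, and inclusion and anonymity atoms of all arities.
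\item $\Ano_k$ is not definable from $\{\Inc_k,\Dep_{k-1}\}$. It is definable from $\{\Inc_k,\Exc_k\}$ if and only if $k\ge2$.
\item $\Ind_{k,l,m}$ is definable from $\Ind_{k',l',m'}$ if and only if $l+m\le l'+m'$, $k+m\le k'+m'$ and $k+l+m\le k'+l'+m'$.
\item $\Ind_{k,l,m}$ is definable from a set of dependence, exclusion, inclusion and anonymity atoms if and only if the set contains a dependence or exclusion atom of arity at least $l+m$, and an inclusion or anonymity atom of arity at least $k+l+m$.
\end{enumerate}
\end{corollary}

Parts (b) and (d) answer Questions (2) and (4) of \cite[Section 9]{HLV} in the negative. Questions (1) and (3) there can already be answered from their hierarchy theorem and from Wilke's translation of $\Ind_{k,l,m}$ into $\Ind_{k+m,l+m,0}$, respectively. Part (a) strengthens the first answer, and (c) shows that both arities in Wilke's translation are optimal.

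\begin{remark}
For local formulas it makes no difference in Definition~\ref{definable} whether the teams have variables other than $\vx$. With Lindstr\"om quantifiers it does, because they need not preserve locality, contrary to a remark in \cite[Section 3.3]{HLV}. Let $Q$ be the quantifier of the relations $A\times(M\smallsetminus A)$ with $\emptyset\ne A\ne M$, and consider
\begin{align*}
\exists cd\,\bigl(&\dep(c)\wedge\dep(d)\wedge Qpq\,\bigl(x\ne q\wedge y\ne p\wedge{}\\
&\exists p'q'\,(((xy=cd\wedge p'q'=pq)\vee p'q'=cd)\wedge x\subseteq p'\wedge y\subseteq q')\bigr)\bigr).
\end{align*}
On nonempty teams with domain exactly $\{x,y\}$ this formula says $x\mid y$. Indeed, $(c,d)$ must belong to the team, and the set $A$ chosen for this one assignment must contain all values of $x$ and no value of $y$. Conversely, if $x\mid y$ holds, every assignment can choose the set of values of $x$. By Theorem~\ref{main}, the equivalence fails on some team with a larger domain. So the theorem needs the usual convention of Definition~\ref{definable} when non-local quantifiers are present.
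\end{remark}

\section{Infinite models}

On infinite models the binary dependence atom defines all dependence atoms, and the ternary independence atom defines all the atoms of \cite{HLV}; see \cite[Section 8]{HLV}. It is asked there whether unary dependence and binary independence are equally strong in this sense, and whether the inclusion hierarchy collapses. The next theorem shows that they are, and that it does not.

\begin{theorem}\label{infinite}
Let $\alpha$ be a standard atom and $\Gamma$ a finite set of standard atoms. The following hold both with and without Lindstr\"om quantifiers.
\begin{enumerate}[(a)]
\item If $g(\Gamma)>1$, then $\alpha$ is definable from $\Gamma$ on infinite models if and only if $w(\alpha)=0$ or $w(\Gamma)>0$.
\item If $g(\Gamma)\le1$, then $\alpha$ is definable from $\Gamma$ on infinite models if and only if $\alpha\preceq\Gamma$.
\end{enumerate}
\end{theorem}

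\begin{proof}
(a) If $w(\Gamma)=0$, then $\cC_\phi$ and $\Delta(\cC_\phi)$ are downward closed, which forces $w(\alpha)=0$. For the converse, note that unary function symbols are admissible. On an infinite set every $j$-ary relation has the form $\{(f_1(e),\dots,f_j(e))\mid e\in U\}$, so Lemma~\ref{guess} defines $\Exc_j$ for every $j$. If $w(\Gamma)>0$, then $\Tot_{0,1}\preceq\Gamma$. Let $\theta$ say that $(f_1,\dots,f_j)$ maps $M$ onto $M^j$, and let $\chi$ be $\vy=(f_1(p),\dots,f_j(p))$. Then Lemma~\ref{image}(b) defines $\Tot_{0,j}$. Now apply Theorem~\ref{main} to $\{\Exc_j\}$ or $\{\Exc_j,\Tot_{0,j}\}$ with $j$ large.

(b) Remove independence atoms as before. Suppose that a condition of Theorem~\ref{main} fails, but $\phi$ defines $\alpha$ on a countably infinite $M$. We go through the same four cases. The proof of Case 4 applies unchanged.

A \emph{marking} $P$ assigns a set $P_i\subseteq M$ to each occurrence $\beta_i$ of $\Exc_1$, and a singleton $P_i$ to each occurrence of $\Dep_0$. Let $\cC^P$ be obtained from $\cC_\phi$ by replacing these factors by $\pot(P_i\times(M\smallsetminus P_i))$ and $\pot(P_i)$, respectively. Then $\sat\alpha$ is the union of the families $\cU^P=\Delta(\cC^P)$. Both $\cC^P$ and $\cU^P$ are closed under unions and under permutations preserving $P$.

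\emph{Case 1.} By Proposition~\ref{translations}(a) we may assume that $\alpha$ is $\Dep_0$, $\Exc_1$ or $\Dep_1$, according as $g(\Gamma)$ is $0$, $\frac12$ or $1$. Take distinct elements $a_i,b_i$, $i\in\NN$. Let $T=\{a_0\}$ for $\Dep_0$, and $T=\{(a_i,b_i)\mid i\in\NN\}$ otherwise. Choose $P$ with $T\in\cU^P$. It is preserved by a transposition $\pi$ of the form $(a_0\,a_1)$, $(a_i\,b_i)$ or $(b_i\,b_j)$, respectively. Then $T\cup\pi T\in\cU^P$ violates $\alpha$.

For Cases 2 and 3 we pass to finitely many orbits. Given $P$ and an $n$-element set $K\subseteq M$, let $G$ be the group of permutations that preserve $P$ and fix $K$ pointwise. It has at most $(n+j2^t)^j$ orbits on $M^j$. Write $GR=\bigcup_{\pi\in G}\pi R$, regard $G$-invariant sets as sets of orbits, and give the orbit of $s$ the options $Go$, $o\in\mathcal O(s)$. This defines a lax operator between finite sets. It maps the family of invariant members of $\cC^P$ to the family of invariant members of $\cU^P$. Indeed, for invariant $T$, the relation $T\yl R$ implies $T\yl GR$, and an invariant $R$ is obtained from options of orbits exactly when it is obtained from options of tuples.

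The proof of Lemma~\ref{bounds}(a) and (c) for inclusion, anonymity and totality works with orbits in place of tuples. The other factors of $\cC^P$ are power sets. All constants in the bounds are independent of $P$ and $K$.

\emph{Case 2.} We may assume that $\alpha=\Tot_{0,j}$ with $j>w(\Gamma)$. Choose $P$ with $M^j\in\cU^P$. The set $M^j$ has at least $n^j$ orbits, whereas the invariant members of $\cU^P$ have witness number $O(n^{j-1})$. So for large $n$ we can delete an orbit from $M^j$ and still satisfy $\alpha$, a contradiction.

\emph{Case 3.} Consider the \emph{test teams} of the finite proof, built from an $n$-element set $K$. For inclusion and totality they are the unions of blocks, distributed uniformly; the totality blocks are now $\{a\}\times M^l$ with $a\in K^k$. For anonymity they are the random subsets of $K^k\times Y$, where $Y\subseteq K$. Here we take $d$ so large that $|E|\le dn^k/4$, where $E$ consists of one copy of the set of orbits on $M^k$ for each high occurrence. In each case $N=\Theta(n^u)$.

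For each test team, place copies of it on infinitely many copies of $K$ in $M$, with all copies of $K$ pairwise disjoint. The union $T^\infty$ of all the copied teams satisfies $\alpha$, so $T^\infty\in\cU^P$ for some $P$. The marking induces one of at most $2^{tn}$ patterns on each copy of $K$. For each test team choose a pattern that occurs on infinitely many of its copies. If $g(\Gamma)<1$, only the empty pattern can be chosen, and if $g(\Gamma)=1$, then $u\ge2$. In both cases one pattern is chosen with probability at least $2^{-o(N)}$. Call the test teams that choose it \emph{good}.

Identify $K$ with a copy that has this pattern and carries a good team, and let $T^-$ be the union of the teams on all other copies. For every good $T$, the team $T^-\cup T$ is the image of $T^\infty$ under a permutation preserving $P$. To see this, permute the copies that have the chosen pattern, noting that each good team occurs on infinitely many of them. Put $Z_0=GT^-$. Test teams on $K$ are $G$-invariant, so $Z_0\cup T=G(T^-\cup T)\in\cU^P$ for every good $T$.

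The first $u$ coordinates of the tuples in $Z_0$ lie outside $K$, and for inclusion all coordinates do. So $Z_0$ cannot repair the deletion of an orbit from a block, or a column with a single point. The blocks have at least as many orbits as they had tuples in the finite proof. As in that proof, the invariant members of $\cU^P$ are covered by $2^{o(N)}$ families, to which Lemma~\ref{blocklemma} or Proposition~\ref{tree} applies with this $Z_0$. Hence the good teams have probability at most $2^{-\Omega(N)}$, a contradiction for large $n$.
\end{proof}

\section{Conclusion}

Definability among the standard atoms is governed by three parameters, and Theorems~\ref{main} and \ref{infinite} determine it on finite and on infinite models. Our results concern formulas and the notion of definability in Definition~\ref{definable}. They do not answer the following questions.

\begin{enumerate}[(1)]
\item Is $k$-ary anonymity logic stronger than $k$-ary inclusion logic already for sentences?
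\item What is the criterion if non-local Lindstr\"om quantifiers are allowed and a definition has to be correct only on teams with no extra variables?
\item Which pairs of growth rates of $h$ and $\DD_h$ occur for first-order definable atoms?
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{DK} A. Durand and J. Kontinen. Hierarchies in dependence logic. \emph{ACM Transactions on Computational Logic} 13, 2012.
\bibitem{Ga} P. Galliani. Inclusion and exclusion dependencies in team semantics: on some logics of imperfect information. \emph{Annals of Pure and Applied Logic} 163:68--84, 2012.
\bibitem{Ga2} P. Galliani. On strongly first-order dependencies. arXiv:1403.3698.
\bibitem{GHK} P. Galliani, M. Hannula and J. Kontinen. Hierarchies in independence logic. arXiv:1304.4391.
\bibitem{HHV} M. H\"aggblom, M. Hirvonen and J. V\"a\"an\"anen. Expressibility and inexpressibility in propositional team logics. arXiv:2512.15680.
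\bibitem{Ha} M. Hannula. Hierarchies in inclusion logic with lax semantics. arXiv:1401.3235.
\bibitem{HLSV} L. Hella, K. Luosto, K. Sano and J. Virtema. The expressive power of modal dependence logic. \emph{Advances in Modal Logic} 10:294--312, 2014.
\bibitem{HLV} L. Hella, K. Luosto and J. V\"a\"an\"anen. Dimension in team semantics. \emph{Mathematical Structures in Computer Science}, 2024. Our numbering follows arXiv:2304.03354.
\bibitem{KKN} M. Karchmer, E. Kushilevitz and N. Nisan. Fractional covers and communication complexity. \emph{SIAM Journal on Discrete Mathematics} 8:76--92, 1995.
\bibitem{Lu} M. L\"uck. \emph{Team Logic: Axioms, Expressiveness, Complexity}. PhD thesis, Leibniz Universit\"at Hannover, 2020.
\bibitem{LV} M. L\"uck and M. Vilander. On the succinctness of atoms of dependency. \emph{Logical Methods in Computer Science} 15(3):17, 2019.
\bibitem{Ro} R. R\"onnholm. \emph{Arity Fragments of Logics with Team Semantics}. PhD thesis, University of Tampere, 2018.
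\bibitem{Ro2} R. R\"onnholm. The expressive power of $k$-ary exclusion logic. arXiv:1605.01686.
\bibitem{Va} J. V\"a\"an\"anen. \emph{Dependence Logic}. Cambridge University Press, 2007.
\end{thebibliography}

\end{document}
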